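\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rk}{\mathsf{rk}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\title{A Counting Proof of the XOR Lemma\\ for Deterministic Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the xor lemma of Iyer and Rao,
$D(f^{\oplus n})\geq \log C(f^{\oplus n})\geq
n\cdot\big(\frac{\Omega(D(f))}{\log \rk(f)}-\log\rk(f)\big)$,
where $D$ is deterministic communication complexity, $C$ is the rectangle cover number, and $\rk$ is rank. It rests on the observation that the size of the largest rank-one submatrix of a sign matrix is multiplicative under tensor products. The proof is self-contained, and uses neither information theory nor the balancing of protocol trees.
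\end{abstract}

\section{Introduction}

How much must two players communicate to learn the parity of $n$ values of a Boolean function? For finite sets $\calX,\calY$ and $f:\calX\times\calY\to\{0,1\}$, this parity is
\[
f^{\oplus n}(x_1,\dotsc,x_n,y_1,\dotsc,y_n)=f(x_1,y_1)\oplus\dotsb\oplus f(x_n,y_n).
\]
We write $D(f)$ for the deterministic communication complexity of $f$, and $C(f)$ for the size of a smallest cover of $\calX\times\calY$ by \emph{monochromatic rectangles}, the sets $A\times B$ on which $f$ is constant. The transcripts of a protocol give such a cover, so $D(f)\geq\log C(f)$. We write $\rk(f)$ for the real rank of the matrix with entries $(-1)^{f(x,y)}$. Background can be found in \cite{KN,RY}.

If $\rk(f)=1$, then $f(x,y)$ has the form $a(x)\oplus b(y)$, and two bits suffice to compute $f^{\oplus n}$ for every $n$. So the question concerns functions of rank at least $2$.

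Feder, Kushilevitz, Naor and Nisan \cite{FKNN} proved a lower bound for the harder task of computing all $n$ values. Iyer and Rao \cite{IR} proved the following bound for the parity, with an unspecified constant in place of $7$. The purpose of this paper is to give it a simpler proof.

\begin{theorem}[\cite{IR}]\label{main}
If $\rk(f)\geq2$, then for every $n\geq1$,
\[
D(f^{\oplus n})\geq\log C(f^{\oplus n})\geq
n\cdot\Big(\frac{D(f)}{7\log\rk(f)}-\log\rk(f)\Big).
\]
\end{theorem}

The proof in \cite{IR} has two parts. The first extracts a large monochromatic rectangle of $f$ from one of $f^{\oplus n}$, using the chain rule for entropy and conditioning on partial inputs and two parity bits. The second follows Nisan and Wigderson \cite{NW}: it builds a deep protocol tree by recursion on both rank and size, counts the leaves, and invokes the theorem that protocol trees can be balanced. The only other proof we know is Iyer's extension to outer functions of large sensitivity \cite{Iyer}, which has a longer entropy argument and the same protocol.

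Our main change is to use rectangles of \emph{rank one} in place of monochromatic rectangles. The latter do not behave well under xor. For $f(x,y)=x\oplus y$ on bits, they are single entries, yet $f^{\oplus2}$ has one of size $4$. Rank-one rectangles have no such defect. For a matrix $M$ with $\pm1$ entries, let $\rho(M)$ be the largest number of entries in a submatrix of rank one.

\begin{theorem}\label{product}
For all matrices $M,N$ with $\pm1$ entries, $\rho(M\otimes N)\leq\rho(M)\cdot\rho(N)$.
\end{theorem}

Equality holds, since a tensor product of rank-one matrices has rank one. Because nothing is lost, it is enough to treat two factors, and there the pigeonhole principle does the work of entropy. A rank-one rectangle splits into at most four monochromatic ones, so Theorem~\ref{product} also recovers the rectangle theorem of \cite{IR}, but we never need to make this split.

Our second change is to the protocol. We halve the rank with a single short message, so the communication is a sum of about $\log\rk(f)$ message lengths. There are no leaves to count and no tree to balance.

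Several ingredients come from earlier work. The plan of passing from a cover of $f^{\oplus n}$ to large rectangles of $f$, and from these to a protocol, is that of \cite{IR}. To prove Theorem~\ref{product} we fix Alice's first coordinate and Bob's second. This is a counting version of the conditioning in \cite{BBCR,IR}. Leaving the answer as a product of two private signs, as a rank-one rectangle does, is also how Sherstov \cite{Sherstov} avoids additive losses in xor lemmas for information complexity. That one side of a monochromatic rectangle has about half the rank is the idea of \cite{NW}. Greedy covering is standard, and Mackenzie \cite{Mackenzie} uses it for a different problem in a similar way, with one player naming a set in a cover of the columns of a low-rank matrix.

\section{Preliminaries and Notation}

Logarithms are in base $2$. A \emph{sign matrix} is a matrix with $\pm1$ entries. For nonempty sets $A$ of rows and $B$ of columns of $P$, we write $P[A,B]$ for the corresponding submatrix, and $|P|$ denotes the number of entries of $P$. A sign matrix has rank one exactly when its entries can be written as $a(x)b(y)$ with $a(x),b(y)\in\{\pm1\}$.

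The tensor product $M\otimes N$ has the entry $M(x,y)N(x',y')$ in row $(x,x')$ and column $(y,y')$. If $M$ is the sign matrix of $f$, then $M^{\otimes n}$ is the sign matrix of $f^{\oplus n}$.

We use two textbook facts about rank. The second is Sylvester's inequality.

\begin{proposition}\label{few}
A sign matrix of rank $r$ has no more than $2^r$ different rows, and likewise for columns.
\end{proposition}
\begin{proof}
A row is determined by its entries in $r$ columns that span the column space. For columns, transpose.
\end{proof}

\begin{proposition}\label{sylvester}
If the rows of $P$ in $A$ span a space of dimension $\alpha$, and the columns of $P$ in $B$ span a space of dimension $\beta$, then $\alpha+\beta\leq\rk(P)+\rk(P[A,B])$.
\end{proposition}
\begin{proof}
Restricting vectors to the coordinates in $A$ is a linear map on the column space of $P$. Its image has dimension $\alpha$, so its kernel has dimension $\rk(P)-\alpha$. It maps the span of the columns in $B$ onto the column space of $P[A,B]$, so $\rk(P[A,B])\geq\beta-(\rk(P)-\alpha)$.
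\end{proof}

\section{Proof of Theorem~\ref{product}}

Suppose $(M\otimes N)[A,B]$ has rank one, so that there are signs $a,b$ with
\begin{equation}\label{factor}
M(x,y)\,N(x',y')=a(x,x')\,b(y,y')
\qquad\text{for all }(x,x')\in A,\ (y,y')\in B.
\end{equation}
Let $x_0$ be a most frequent first coordinate in $A$, and let $y_0'$ be a most frequent second coordinate in $B$. Define
\begin{align*}
S&=\{x:(x,x')\in A\text{ for some }x'\}, & S'&=\{x':(x_0,x')\in A\},\\
T&=\{y:(y,y_0')\in B\}, & T'&=\{y':(y,y')\in B\text{ for some }y\}.
\end{align*}
By the choice of $x_0$ and $y_0'$, we have $|A|\leq|S||S'|$ and $|B|\leq|T||T'|$.

For each $x\in S$, fix $\phi(x)$ with $(x,\phi(x))\in A$. For $x\in S$ and $y\in T$, equation \eqref{factor} gives
\[
M(x,y)=\frac{a(x,\phi(x))}{N(\phi(x),y_0')}\cdot b(y,y_0').
\]
This is a function of $x$ times a function of $y$, so $M[S,T]$ has rank one. Symmetrically, fixing $\psi(y')$ with $(\psi(y'),y')\in B$ for each $y'\in T'$, we get
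\[
N(x',y')=a(x_0,x')\cdot\frac{b(\psi(y'),y')}{M(x_0,\psi(y'))}
\]
on $S'\times T'$, so $N[S',T']$ has rank one. Therefore
\[
|A||B|\leq|S||T|\cdot|S'||T'|\leq\rho(M)\cdot\rho(N),
\]
as required. \qed

\section{Proof of Theorem~\ref{main}}

Let $M$ be the sign matrix of $f$, and put $c=\frac1n\log C(f^{\oplus n})$ and $k=\lceil c\rceil$. If $P$ is a submatrix of $M$, then $P^{\otimes n}$ is a submatrix of $M^{\otimes n}$, so it is covered by at most $2^{kn}$ constant submatrices. These have rank one, so Theorem~\ref{product} gives $\rho(P)^n\geq\rho(P^{\otimes n})\geq2^{-kn}|P|^n$. Thus
\begin{equation}\label{dense}
\rho(P)\geq2^{-k}|P|\qquad\text{for every submatrix $P$ of $M$.}
\end{equation}
The next lemma turns this into one message of the protocol.

\begin{lemma}\label{halve}
Let $j\geq1$ be an integer, and let $P$ be a submatrix of $M$ of rank at most $2^j$, with no repeated rows or columns. Call a set of rows, or of columns, of $P$ \emph{thin} if its span has dimension at most $2^{j-1}$. Then either the rows or the columns of $P$ can be partitioned into at most $2^{k+j}$ thin sets.
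\end{lemma}

\begin{proof}
Starting from all the rows, repeatedly remove a thin set that makes up at least a $2^{-k}$ fraction of the remaining rows. Stop when no rows remain or no such set exists. There are at most $2^{k+j}$ steps, since by Proposition~\ref{few} that many steps leave at most
\[
2^{2^j}\cdot(1-2^{-k})^{2^{k+j}}\leq(2/e)^{2^j}<1
\]
rows. Run the same process separately on the columns. Throughout, thinness refers to whole rows and columns of $P$.

If either process removes everything, we are done. Otherwise they stop at nonempty sets $S$ of rows and $T$ of columns. By \eqref{dense} applied to $P[S,T]$, there are $A\subseteq S$ and $B\subseteq T$ such that $P[A,B]$ has rank one and $|A||B|\geq2^{-k}|S||T|$. In particular, $|A|\geq2^{-k}|S|$ and $|B|\geq2^{-k}|T|$. Both processes have stopped, so neither $A$ nor $B$ is thin, and the dimensions of their spans add up to at least $2^j+2$. But by Proposition~\ref{sylvester} they add up to at most $2^j+1$, a contradiction.
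\end{proof}

Let $\ell=\lceil\log\rk(f)\rceil$. The protocol has one round for each $j=\ell,\ell-1,\dotsc,1$. At the start of round $j$, both players know a submatrix $P$ of rank at most $2^j$ that contains their inputs; initially $P=M$. They delete repeated rows and columns of $P$, each replacing their input by the copy that is kept. This takes no communication and does not change the answer. If Lemma~\ref{halve} partitions the rows, Alice names the part containing her row. Otherwise, Bob names the part containing his column. This takes $k+j$ bits, and restricting $P$ to the named part leaves rank at most $2^{j-1}$.

After the last round the matrix has rank one, so its entries are $a(x)b(y)$, and the players finish by announcing these two signs. Hence
\[
D(f)\leq\sum_{j=1}^{\ell}(k+j)+2=k\ell+\frac{\ell(\ell+1)}{2}+2.
\]
Write $L=\log\rk(f)\geq1$. Since $\ell\leq2L$ and $k\leq c+1$, we get
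\[
D(f)\leq2Lc+2L^2+3L+2\leq7L(c+L).
\]
So $\frac1n\log C(f^{\oplus n})=c\geq\frac{D(f)}{7L}-L$, which proves the theorem. \qed

\end{document}
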